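\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}\newcommand{\q}{\mathfrak q}\newcommand{\p}{\mathfrak p}
\newcommand{\z}{\mathfrak z}\newcommand{\s}{\mathfrak s}\newcommand{\mk}{\mathfrak k}
\newcommand{\ml}{\mathfrak l}\newcommand{\ma}{\mathfrak a}\newcommand{\mb}{\mathfrak b}
\newcommand{\mc}{\mathfrak c}\newcommand{\md}{\mathfrak d}\newcommand{\mt}{\mathfrak t}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}\newcommand{\Z}{\mathbf Z}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}\newcommand{\dv}{\operatorname{div}}
\newcommand{\rb}{\overline{\operatorname{Ric}}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Ps}{Proposition}[section]
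\newtheorem{Co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newtheorem{Rm}{Remark}
\numberwithin{equation}{section}

\title{Homogeneous quasi-Einstein manifolds of unimodular Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasi-Einstein equation governs the sections of extremal vacuum horizons. We classify, up to modification, its invariant solutions with nonzero vector field on unimodular solvable Lie groups of any dimension. More generally, we classify the contractible homogeneous solutions of a unimodular Lie group which is either reductive or has no ideal $\mathfrak{so}(2,n)$ in its Levi factor. Each solution is determined by a symmetric space, a symplectic representation and an invariant $2$-form.
\end{abstract}

\section*{Introduction}

A Riemannian manifold $(M,g)$ with a vector field $X$ is called {\em quasi-Einstein} if
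$$\Ric+\tfrac12{\cal L}_Xg-\tfrac1m X^\flat\otimes X^\flat=\lambda g \eqno(*)$$
for constants $m\neq0$ and $\lambda$. For $m=2$ this is the equation of a section of an extremal vacuum horizon with cosmological constant, and its solutions determine the vacuum near-horizon geometries \cite{KL}. We call $M=G/H$ a {\em homogeneous quasi-Einstein manifold} of the connected Lie group $G$ if $G$ preserves $g$ and $X$. Horizon sections are usually compact, so the relevant groups are the {\em unimodular} ones. Throughout we assume $X\ne0$ and $\dim M\ge2$.

\medskip

The case $X=0$, $\lambda<0$ is the subject of the Alekseevskii conjecture, proved by B\"ohm and Lafuente \cite{BL1}, \cite{BL2}. Much less is known for $X\ne0$. Solutions on simple Lie groups were constructed in \cite{CLZ}, and dimension three was treated in \cite{BRS} and \cite{L}. In higher dimensions the closest work we know is that of Valiyakath \cite{V}. It shows that the Heisenberg groups are the only nilpotent examples. For unimodular solvable groups it shows that the center is one-dimensional, and that the nilradical is Heisenberg under an additional normality assumption on the adjoint action. The classification for general unimodular solvable groups was left open.

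\medskip

Our first result settles this problem. Let $\ma$ be a real vector space with an arbitrary $2$-form $F_0$, and let $\omega$ be the standard symplectic form on $\C^d$. Let $\rho:\ma\to\mathfrak{sp}(2d,\R)$ be an injective linear map whose values are commuting symmetric operators. Denote by $S(\ma,\rho,F_0)$ the simply connected group with Lie algebra $\ma\oplus\C^d\oplus\R\xi$, where $\xi$ is central and
$$[a,a']=F_0(a,a')\xi,\qquad [a,v]=\rho(a)v,\qquad [v,v']=\omega(v,v')\xi .$$
It has a canonical left-invariant metric, given in Proposition 1.1.

\medskip

\noindent{\bf Theorem 2.1.} {\em A simply connected unimodular solvable Lie group with a left-invariant metric is quasi-Einstein for a left-invariant $X\neq0$ if and only if it is, up to scaling, a modification of some $S(\ma,\rho,F_0)$.}

\medskip

The same construction applies when $\ma$ is replaced by $\ml\oplus\ma$, with $\ml$ semisimple of noncompact type. It gives a {\em model space} $M(\ml,\ma,\rho,F_0)$, which fibers over the product of a symmetric space and $\ma$, with fiber the Heisenberg group of dimension $2d+1$.

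\medskip

\noindent{\bf Theorem 4.1.} {\em Let $M=G/H$ be a contractible homogeneous quasi-Einstein manifold of a unimodular Lie group $G$, with $X\ne0$. Suppose that $G$ is reductive, or that no simple ideal of its Levi factor is isomorphic to $\mathfrak{so}(2,n)$, $n\geq1$. Then $\lambda<0<m$, and up to scaling $M$ is isometric to a model space. Conversely, every model space is quasi-Einstein for every $m>0$.}

\medskip

The strategy is the one by which Alekseevsky, Hasegawa and Kamishima \cite{AHK} classified homogeneous Sasaki and Vaisman manifolds of unimodular Lie groups. By a {\em modification}, a device from \cite{DN} and \cite{GW}, they make the Reeb field central. They then divide by it and apply the structure theory of homogeneous K\"ahler manifolds to the quotient. In our problem $X$ can be made central in the same way, but the quotient carries only a closed $2$-form, which may be degenerate and comes with no complex structure. The main new step, Proposition 2.1, replaces the K\"ahler theory. We compare the Ricci curvature along a minimal ideal $V$ with that along its image $\varphi V$ under the $2$-form, and we find that the equation itself forces $\varphi^2=-1$ on $V$. A second modification then removes the remaining rotations.

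\medskip

Section 1 contains the reduction to the quotient and the model spaces. In Section 2 we determine the nilradical and prove Theorem 2.1. Section 3 gives examples. In Section 4 we treat reductive groups, prove Theorem 4.1 and apply it to compact manifolds.

\section{Preliminaries}

The following lemma is known; see \cite{CLZ}, \cite{L}, \cite{BGKW}, \cite{C}.

\begin{Lm}
Suppose that $(*)$ holds, and that $M$ is either compact of constant scalar curvature or a homogeneous quasi-Einstein manifold of a unimodular group. Then $X$ is a Killing field of constant length.
\end{Lm}

\begin{proof}
Put $h={\cal L}_Xg$. The trace of $(*)$ shows that $\dv X-|X|^2/m$ is constant. Taking the divergence of $(*)$ and pairing with $X$ gives
$$\tfrac12\dv\big(h(X)\big)-\tfrac14|h|^2=\tfrac1m\big(|X|^2\dv X+\tfrac12X|X|^2\big).$$
In the compact case, integration yields $-\frac14\int|h|^2=\frac12\int(\dv X)^2$. In the homogeneous case $|X|$ is constant, and invariant vector fields are divergence free by unimodularity. In both cases $h=0$, and then $|X|$ is constant.
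\end{proof}

From now on $M=G/H$ is contractible, and $G$ is unimodular and acts effectively. Put $\xi=X/|X|$. Equation $(*)$ becomes
\begin{equation}\label{qe}
\Ric=\lambda g+\tfrac1m|X|^2\,\xi^\flat\otimes\xi^\flat .
\end{equation}
For a reductive decomposition $\g=\h\oplus\m$ with orthonormal basis $e_i$ of $\m$, we have \cite[7.38]{B}
\begin{equation}\label{ric}
\Ric(z,z)=-\tfrac12\sum_i|[z,e_i]_\m|^2-\tfrac12B(z,z)+\tfrac14\sum_{i,j}\la[e_i,e_j]_\m,z\ra^2,
\end{equation}
where $B$ is the Killing form. We write $S(A)$ for the symmetric part of an operator $A$, so that $|S(A)|^2=\frac12(|A|^2+\tr A^2)$.

\medskip

We next recall {\em modification} from \cite[\S1]{AHK}. Let $\md$ be an abelian algebra of derivations of $\g$ which vanish on $\h$, preserve $\m$ and are skew-symmetric on it. Then $\g\rtimes\md$ acts isometrically on $M$ with isotropy $\h\oplus\md$, and every transitive subalgebra of it describes the same Riemannian manifold. When $\h=0$, the simply transitive subalgebras are graphs of linear maps $\g\to\md$. They are called the modifications of $\g$.

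The Killing field $\xi$ commutes with $\g$. If it is not in $\g$ we adjoin it, which amounts to adjoining the skew-symmetric derivation $\ad z$, where $z\in\m$ has the same value as $\xi$ at the base point. This affects neither unimodularity, nor solvability, nor reductivity, nor the Levi factor. So we may assume that {\em $\xi$ is central in $\g$}, and that $\xi\in\m$.

Put $\bar\g=\g/\R\xi$, and identify it with $\h\oplus\bar\m$, where $\bar\m=\xi^\perp\subset\m$. Let $\eta(z)=\la z_\m,\xi\ra$. Then $\g$ is the central extension of $\bar\g$ by the cocycle $F(z,z')=\eta([z,z'])$, and $F(\h,\cdot)=0$. Define a skew-symmetric operator $\varphi$ on $\bar\m$ by $\la\varphi z,z'\ra=F(z,z')$. Let $\rb$ be the form \eqref{ric} for the pair $(\bar\g,\h)$. For $z\in\bar\m$, formula \eqref{ric} gives
$$\Ric(z,z)=\rb(z,z)-\tfrac12|\varphi z|^2,\qquad \Ric(\xi,\xi)=\tfrac14|F|^2,$$
$$\Ric(z,\xi)=\tfrac14\sum_{i,j}F(e_i,e_j)\la[e_i,e_j]_{\bar\m},z\ra .$$

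If $\lambda\ge0$, then $\Ric\geq0$. By the splitting theorem \cite{CG}, a simply connected homogeneous manifold with $\Ric\ge0$ is the product of a Euclidean space and a compact manifold. So $M$ would be flat, contradicting \eqref{qe} and $X\ne0$. Hence $\lambda<0$, and we normalize $\lambda=-\frac12$. Equation \eqref{qe} is then equivalent to $|X|^2/m=\frac12+\frac14|F|^2$, which forces $m>0$, together with
\begin{align}
\rb(z,z)&=\tfrac12\big(|\varphi z|^2-|z|^2\big)\qquad(z\in\bar\m),\label{E}\\
\sum_{i,j}F(e_i,e_j)[e_i,e_j]_{\bar\m}&=0.\label{M}
\end{align}
Equation \eqref{M} says that $F$ is orthogonal to every $2$-form $\alpha([\cdot,\cdot]_{\bar\m})$ with $\alpha\in\bar\m^*$.

\begin{Lm}
Let $\theta\in\bar\m$ centralize $\h$, and suppose that $D=\ad\theta$ preserves $\bar\m$ and is skew-symmetric on it. Then $D$ preserves $F$, and $F(\theta,[\bar\g,\bar\g])=0$.
\end{Lm}

\begin{proof}
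The operator $(D\Psi)(z,z')=\Psi(Dz,z')+\Psi(z,Dz')$ on $2$-forms is skew-symmetric. Since $F$ is a cocycle, $DF=F(\theta,[\cdot,\cdot])$. Thus $D^2F=F(\theta,D[\cdot,\cdot])$, and \eqref{M} gives $|DF|^2=-\la F,D^2F\ra=0$.
\end{proof}

We now define the {\em model spaces}. The data are as follows, and each of $\ml$, $\ma$, $d$ may be zero.
\begin{itemize}
\item[(i)] A semisimple Lie algebra of noncompact type with Cartan decomposition $\ml=\mk\oplus\p$, and an abelian Lie algebra $\ma$.
\item[(ii)] A representation $\rho:\ml\oplus\ma\to\mathfrak{sp}(2d,\R)$ on $\C^d$ which is injective on $\ma$, with $\rho(\mk)$ skew-symmetric and $\rho(\p\oplus\ma)$ symmetric.
\item[(iii)] A $\mk$-invariant $2$-form $F_0$ on $\p\oplus\ma$.
\end{itemize}
The form $F=F_0+\omega$, extended by zero on $\mk$, is a cocycle on $\bar\g=(\ml\oplus\ma)\ltimes\C^d$. Let $\g$ be the corresponding central extension by $\R\xi$; it is unimodular. We denote by $M(\ml,\ma,\rho,F_0)$ the simply connected homogeneous space of the pair $(\g,\mk)$. It is diffeomorphic to $\p\times\ma\times\C^d\times\R$, and for $\ml=0$ it is the group $S(\ma,\rho,F_0)$.

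The form $Q(z,z)=B_\ml(z,z)+2\tr\rho(z)^2$ is positive definite on $\p\oplus\ma$. Define $\psi$ by $F_0=Q(\psi\cdot,\cdot)$.

\begin{Ps}
Consider the invariant metrics on $M(\ml,\ma,\rho,F_0)$ for which $\p\oplus\ma$, $\C^d$ and $\xi$ are orthogonal, $\C^d$ has its standard inner product, and $|\xi|=1$. Exactly one of them satisfies \eqref{E} and \eqref{M}. On $\p\oplus\ma$ it equals $Q(T\cdot,\cdot)$, where
$$T=\tfrac12\big(1+\sqrt{1-4\psi^2}\,\big).$$
\end{Ps}

\begin{proof}
Equation \eqref{M} holds because $[\p\oplus\ma,\p\oplus\ma]\subset\mk$, the ideal $\C^d$ is abelian, and $F(\p\oplus\ma,\C^d)=0$. By \eqref{ric}, $\rb$ vanishes on $\C^d$ and equals $-Q/2$ on $\p\oplus\ma$. The mixed terms vanish, since the map $v\mapsto-v$ on $\C^d$ defines an isometric automorphism.

As $\varphi^2=-1$ on $\C^d$, equation \eqref{E} reduces to $|z|^2=Q(z,z)+|\varphi z|^2$ on $\p\oplus\ma$. Write the metric there as $Q(T\cdot,\cdot)$. Then $\varphi=T^{-1}\psi$, and the equation reads $1=T^{-1}-\varphi^2$. It forces $T$ to commute with $\varphi$, hence with $\psi$, and becomes $T^2-T+\psi^2=0$. Since $\psi^2\le0$, the stated $T$ is the only positive solution.
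\end{proof}

We always give a model space this metric.

\medskip

Finally we fix a convenient $\m$. Let $\n\ni\xi$ be the nilradical of $\g$, and put $\bar\n=\n/\R\xi$. An element of $\h\cap\n$ acts both semisimply and nilpotently, so it is central, and it is zero by effectiveness. We therefore regard $\h$ as a subalgebra of the reductive algebra $\q=\g/\n=\ml\oplus\z$, with $\ml$ semisimple and $\z$ the center. There is a Cartan decomposition $\ml=\mk\oplus\p$, with the compact ideals included in $\mk$, such that
\begin{equation}\label{iso}
[\mk,\mk]\subset\h\subset\mk\oplus\z .
\end{equation}
The second inclusion holds for some $\mk$ because $\h$ is compactly embedded. For the first, write $M=\tilde G/\tilde H$ with $\tilde G$ simply connected and $\tilde H$ connected. Then $M$ is homotopy equivalent to the closed manifold $C/C'$, where $C\supset C'$ are maximal compact subgroups of $\tilde G$ and $\tilde H$. So $C=C'$. The Lie algebra of $C$ is semisimple of dimension $\dim[\mk,\mk]$, and it lies in $\mk\oplus\z$, so it equals $[\mk,\mk]$.

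Choose a complement $\mt$ of $\h$ in $\mk\oplus\z$ inside the center of $\mk\oplus\z$, and let $\m\subset\g$ be the preimage of $\p\oplus\mt$. Then $\bar\m=\mb\oplus\bar\n$ orthogonally, and we identify $\mb$ with $\p\oplus\mt$ by projection. We consider the following condition.
\begin{itemize}
\item[(K)] $\p$ has no nonzero $\h$-fixed vector, and the metric on $\p\subset\mb$ is $\mk$-invariant.
\end{itemize}
Under (K) we have $\p\perp\mt$. Moreover, the parts of $\p$ in the different simple ideals are orthogonal, and on each of them the metric is a multiple of the Killing form.

\section{Quasi-Einstein unimodular Lie algebras}

In this section we assume (K), which is vacuous when $\g$ is solvable. Our aim is the following theorem.

\begin{Th}
A simply connected unimodular solvable Lie group with a left-invariant metric is quasi-Einstein for a left-invariant $X\neq0$ if and only if it is, up to scaling, a modification of some $S(\ma,\rho,F_0)$.
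\end{Th}

Let $V\subset\bar\n$ be a minimal ideal of $\bar\g$. It is central in $\bar\n$, so it is an irreducible $\q$-module; we denote the action by $\rho$. By Schur's lemma, $\z$ acts through a subfield $\R$ or $\C$ of the commutant. By the unitary trick there is thus an inner product $u$ on $V$ for which $\rho(\mk)$ is skew-symmetric, $\rho(\p)$ is symmetric, and every element of $\rho(\z)$ is a real scalar plus a skew-symmetric operator. Then $\rho(\h)$ is $u$-skew, being traceless. Every element of $\rho(\p)$ and of $\rho(\mt)$ is $u$-normal.

\begin{Ps}
We have $\varphi^2=-1$ on $V$, and the metric on $V$ is a multiple of $u$. The orthogonal complement $V^\perp\subset\bar\m$ satisfies $[V^\perp,V^\perp]_{\bar\m}\subset V^\perp$.
\end{Ps}

\begin{proof}
Equation \eqref{E} gives, for every $Y\in\bar\m$,
\begin{equation}\label{key}
\rb(\varphi Y,\varphi Y)-\rb(Y,Y)=\tfrac12|\varphi^2Y+Y|^2 .
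\end{equation}
Let $Y_\alpha$ be a $u$-orthonormal basis of $V$ which is orthogonal for the metric. Put $h_\alpha=|Y_\alpha|^2$ and $W_\alpha=\varphi Y_\alpha$. We shall show that
\begin{equation}\label{two}
\sum_\alpha\rb(W_\alpha,W_\alpha)\le0\le\sum_\alpha\rb(Y_\alpha,Y_\alpha).
\end{equation}
Below, $x,y$ run over an orthonormal basis of $\p$ adapted to the simple ideals, and $\theta$ runs over an orthonormal basis of $\mt$. The letters $e,e'$ run over the union of these two bases, and $v$ runs over an orthonormal basis of $\bar\n$.

\smallskip

{\em Step 1: the second inequality.} Let $\rho(e)_{\alpha\beta}$ be the matrix of $\rho(e)$ in the basis $Y_\alpha$, and let $f,f'$ run over an orthonormal basis of $V^\perp$. By \eqref{ric},
$$\sum_\alpha\rb(Y_\alpha,Y_\alpha)=\tfrac12\sum_{e,\alpha,\beta}\rho(e)_{\alpha\beta}^2\Big(\frac{h_\alpha^2}{h_\beta}-h_\alpha\Big)+\tfrac14\sum_{f,f',\alpha}\la[f,f']_{\bar\m},Y_\alpha\ra^2 .$$
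Normality gives $\sum_{\alpha,\beta}\rho(e)_{\alpha\beta}^2(h_\alpha-h_\beta)=0$. So the factor in parentheses may be replaced by $(h_\alpha-h_\beta)^2/h_\beta$, and the inequality follows.

If equality holds, then $[V^\perp,V^\perp]_{\bar\m}\perp V$, and ${\rm diag}(h_\alpha)$ commutes with $\rho(\mb)$. It also commutes with $\rho(\h)$, which is skew for both inner products. By irreducibility it is scalar.

\smallskip

{\em Step 2: an estimate for the first sum.} Give $V^*$ the inner product dual to $u$, with the orthonormal basis $\varepsilon_\alpha$ dual to $Y_\alpha$. Let $\sigma$ be the dual representation. Define $w:\bar\g\to V^*$ by $w(z)(Y)=F(Y,z)$, so that $\la W_\alpha,z\ra=\la w(z),\varepsilon_\alpha\ra$. Since $F$ is a cocycle,
\begin{equation}\label{coc}
w([z,z'])=\sigma(z)w(z')-\sigma(z')w(z).
\end{equation}
Also $w(\h)=0$, so $w$ is $\h$-equivariant. Put
$$P(e,e')=w([e,e']),\qquad P'(e,e')=w([e,e']_\mb),$$
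$$N=\sum_{e,v}|\sigma(e)w(v)|^2,\qquad Z_{\alpha e}=[W_\alpha,e]_{\bar\n}.$$
Splitting \eqref{ric} according to $\bar\m=\mb\oplus\bar\n$, we obtain
\begin{equation}\label{split}
\sum_\alpha\rb(W_\alpha,W_\alpha)=\tfrac14|P|^2+\tfrac12N-\tfrac12|Z|^2-\Pi-\Sigma,
\end{equation}
where
$$\Pi=\sum_\alpha|S(\ad W_\alpha|_{\bar\n})|^2,\qquad \Sigma=\tfrac12\sum_\alpha\Big(\sum_e|[W_\alpha,e]_\mb|^2+B_\q(W_\alpha,W_\alpha)\Big).$$

Let $Z'_{\alpha e}=-\sum_v\la w(v),\sigma(e)\varepsilon_\alpha\ra v$. Since $\sigma(e)$ is normal, $|Z'|^2=N$. By \eqref{coc},
\begin{align*}
\la Z,Z'\ra&=-\sum_{v,e}\la w([v,e]),\sigma(e)w(v)\ra-\sum_{e',e}\la(P-P')(e',e),\sigma(e)w(e')\ra\\
&=N+\tfrac12\la P-P',P\ra .
\end{align*}
Inserting $|Z|^2\ge2\la Z,Z'\ra-|Z'|^2$ in \eqref{split}, we get
\begin{equation}\label{est}
\sum_\alpha\rb(W_\alpha,W_\alpha)\le-\tfrac14|P|^2+\tfrac12\la P',P\ra-\Pi-\Sigma .
\end{equation}
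If $\g$ is solvable, then $P'=0$ and $\Sigma=0$, and the first inequality in \eqref{two} is proved.

\smallskip

{\em Step 3: the Levi factor.} The following computation is modelled on that of Matsushima and Murakami \cite{MM}. Define skew-symmetric operators on $\p$ by
$$D_\theta x=[\theta,x]_\mb,\qquad \la\Omega_\theta x,y\ra=\la[x,y]_\mb,\theta\ra .$$
Put $\ell=w|_\p$ and $b_x=B_\q(x,x)$. The $\mt$-components of the $W_\alpha$ contribute nothing to $\Sigma$, because $D_\theta$ is skew-symmetric. Hence
$$\Sigma=\tfrac12\sum_{\theta,x}\big(|\ell(\Omega_\theta x)|^2+|\ell(D_\theta x)|^2\big)+\tfrac12\sum_xb_x|\ell(x)|^2 .$$
The algebra $\mk\oplus\z$ acts on ${\rm Hom}(\p,V^*)$ by $(\theta\cdot\ell)(x)=\sigma(\theta)\ell(x)-\ell([\theta,x])$, and $\h\cdot\ell=0$. Put
$$R_{\theta x}=(P-P')(\theta,x)=(\theta\cdot\ell)(x)-\sigma(x)w(\theta).$$

In \eqref{est}, the pairs $(\theta,x)$ and $(x,\theta)$, together with the terms $|\ell(D_\theta x)|^2$ of $\Sigma$, contribute $-\frac12\sum|R_{\theta x}|^2$. The pairs $(x,y)$ contribute $\sum_{\theta,x}\la\sigma(x)w(\theta),\ell(\Omega_\theta x)\ra$ to $\frac12\la P',P\ra$, since $\sigma(x)$ is symmetric. On pairs from $\mt$ we have $P'=0$. Moreover,
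$$\la\sigma(x)w(\theta),\ell(\Omega_\theta x)\ra-\tfrac12|R_{\theta x}|^2-\tfrac12|\ell(\Omega_\theta x)|^2\le\la(\theta\cdot\ell)(x),\ell(\Omega_\theta x)\ra,$$
the difference of the two sides being $\frac12|R_{\theta x}+\ell(\Omega_\theta x)|^2$. We discard the remaining terms of $-\frac14|P|^2$. Since $\h\cdot\ell=0$, we find
$$\sum_\alpha\rb(W_\alpha,W_\alpha)\le\sum_{x,y}\la([x,y]\cdot\ell)(x),\ell(y)\ra-\tfrac12\sum_xb_x|\ell(x)|^2-\Pi,$$
where $[x,y]\in\mk$ is the bracket in $\q$.

The Casimir identity of the symmetric pair $(\ml,\mk)$ reads $\sum_x[x,[x,y]]=\frac12b_yy$. So the right-hand side equals
$$\sum_{x,y}\la\sigma(y)\ell(x),\sigma(x)\ell(y)\ra-\Big|\sum_x\sigma(x)\ell(x)\Big|^2-\Pi .$$
Put $\Theta_{\alpha\beta\gamma}=\sum_x\la\ell(x),\varepsilon_\alpha\ra\,\sigma(x)_{\beta\gamma}$, which is symmetric in $\beta,\gamma$. The first sum equals $\sum\Theta_{\beta\alpha\gamma}\Theta_{\gamma\alpha\beta}$, and so is at most $|\Theta|^2$.

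It remains to see that $\Pi\ge|\Theta|^2$. Clearly $\Pi\ge\sum_\alpha|S(\rho(W_\alpha))|^2$, computed with the metric on $V$. The quadratic form $z\mapsto|S(\rho(z))|^2$ on $\mb$ is $\h$-invariant, so by (K) it makes $\p$ and $\mt$ orthogonal. It also dominates $\tr\rho(z)^2$. If $W_\alpha^\p$ is the $\p$-component of $W_\alpha$, it follows that $\Pi\ge\sum_\alpha\tr\sigma(W_\alpha^\p)^2=|\Theta|^2$. This proves \eqref{two}.

\smallskip

Now sum \eqref{key} over the $Y_\alpha$ and compare with \eqref{two}. We get $\varphi^2Y_\alpha=-Y_\alpha$, and equality in Step 1.
\end{proof}

\begin{Ps}
If {\rm(K)} holds, then $M$ is isometric to a model space.
\end{Ps}

\begin{proof}
For a minimal ideal $V\subset\bar\n$, the space $V^\perp\cap\bar\n$ is again an ideal: it is normalized by $\h\oplus V^\perp$, by Proposition 2.1, and centralized by $V$. Repeating this with a minimal ideal inside it, we write $\bar\n$ as an orthogonal sum of minimal ideals. Applying Proposition 2.1 to each of them, we conclude the following.
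\begin{itemize}
\item $\bar\n$ is abelian, and $\h\oplus\mb$ is a subalgebra, which we identify with $\q$.
\item The action $\rho$ of $\q$ on $\bar\n$ is skew-symmetric on $\h+\mk$ and symmetric on $\p$. On each minimal summand, an element of $\z$ acts as a real scalar plus a skew-symmetric operator.
\item $\bar\n\subset\ker(\varphi^2+1)=\ker\rb$.
\end{itemize}

{\em We claim that $[\p,\p]\subset\h$.} Let $\theta=[x,y]_\mb\in\mt$ with $x,y\in\p$. Then $\theta\in\h+\mk$, so $\ad\theta$ is skew-symmetric on $\bar\m$. By Lemma 1.2, $F(\theta,[\bar\g,\bar\g])=0$. The algebra $\bar\g$ is spanned by $[\bar\g,\bar\g]$, by $\z$, and by the $\q$-fixed vectors of $\bar\n$. An element $z$ of either of the last two spaces commutes with $\ml$, so $F(\theta,z)=F([x,y],z)=0$ by the cocycle identity. Thus $\varphi\theta=0$, and \eqref{E} gives $\rb(\theta,\theta)=-\frac12|\theta|^2$. On the other hand, $\rb(\theta,\theta)\ge0$ by \eqref{ric}, since $\ad\theta$ is skew-symmetric. Hence $\theta=0$.

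It follows that $\mk\subset\h$, and we may now choose $\mt\subset\z$. Formula \eqref{ric} gives
$$\rb(z,z)=-\tfrac12B_\q(z,z)-|S(\rho(z))|^2\qquad(z\in\p\oplus\mt).$$
Let $\mt_0=\{\theta\in\mt:S(\rho(\theta))=0\}$, and let $\ma$ be its orthogonal complement in $\mt$. Then
$$U:=\ker(\varphi^2+1)=\ker\rb=\bar\n\oplus\mt_0 .$$
So $\varphi$ preserves $U$ and $U^\perp=\p\oplus\ma$, and it is an orthogonal complex structure on $U$. We identify $U$ with $\C^d$, so that $F=F_0+\omega$ with $F_0=F|_{\p\oplus\ma}$. Since $F([U,U],\ml\oplus\ma)=0$, the cocycle identity shows that $\ml\oplus\ma$ acts on $U$ through $\mathfrak{sp}(2d,\R)$.

For $\theta\in\mt$, let $I_\theta$ be the skew-symmetric part of $\rho(\theta)$, extended by zero on $\q$. These operators commute with each other and with $\rho(\q)$, so they are derivations of $\bar\g$. They also preserve $F$. For $\theta\in\mt_0$ this is Lemma 1.2, and for $\theta\in\ma$ it holds because $\mathfrak{sp}(2d,\R)$ is stable under transposition. Hence they extend to an abelian algebra $\md$ of skew-symmetric derivations of $\g$.

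Let $\g_0\subset\g\rtimes\md$ be spanned by $\ml$, by $\n$, and by the elements $\theta-I_\theta$ with $\theta\in\mt$. This is a transitive subalgebra with isotropy $\mk$. Modulo $\xi$, the elements $\theta-I_\theta$ with $\theta\in\mt_0$ are central in it, and those with $\theta\in\ma$ act on $U$ faithfully by symmetric operators. So $\g_0/\R\xi=(\ml\oplus\ma)\ltimes\C^d$, with the cocycle $F_0+\omega$. The compact ideals of $\ml$ lie in the isotropy and can be omitted. We have obtained data (i)--(iii), and the metric is that of the model by the uniqueness in Proposition 1.1.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
Let $\s$ be the Lie algebra of the given group, and take $\g=\s+\R\xi$. In the preceding proof $\ml=0$, and $\g_0$ is the Lie algebra of $S(\ma,\rho,F_0)$. It contains $\n$, so it is an ideal of $\g\rtimes\md$. Thus $\g\rtimes\md=\g_0\rtimes(\h\oplus\md)$, where $\h\oplus\md$ is abelian and acts by skew-symmetric derivations. The subalgebra $\s$ is complementary to $\h\oplus\md$, so it is a modification of $\g_0$.

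Conversely, a modification of $S(\ma,\rho,F_0)$ is isometric to it. It preserves $\xi$, because $\pm\xi$ is determined by the Ricci tensor. Proposition 1.1 completes the proof.
\end{proof}

\section{Examples of quasi-Einstein solvable Lie groups}

\begin{Ex}
The words ``a modification of'' cannot be removed from Theorem 2.1. Consider the Lie algebra with nonzero brackets
$$[X_1,Y_1]=[X_2,Y_2]=\xi,\qquad[X_1,X_2]=Y_2,\qquad[X_1,Y_2]=-X_2,$$
and make this basis orthonormal. It is a modification of the five-dimensional Heisenberg algebra, so it is quasi-Einstein. Its nilradical is spanned by $Y_1,X_2,Y_2,\xi$ and is not a Heisenberg algebra. The restriction of $\ad X_1$ to the nilradical is not semisimple. So neither normality nor a Heisenberg nilradical follows from $(*)$.
\end{Ex}

\begin{Ex}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, $\ma=\R^2$ and $d=2$. Put
$$\rho(a_1,a_2)=a_1\log A\oplus a_2\log A,\qquad F_0=f\,da_1\wedge da_2 .$$
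The group $S(\ma,\rho,F_0)$ is $\R^2\times\R^4\times\R$ with the product
$$(a,v,t)(a',v',t')=\Big(a+a',\;v+e^{\rho(a)}v',\;t+t'+\tfrac12F_0(a,a')+\tfrac12\omega(v,e^{\rho(a)}v')\Big).$$
For $f\in\Z$, the subset $\Z^2\times\Z^4\times\frac12\Z$ is a cocompact lattice. We obtain compact seven-dimensional solutions of $(*)$ for every $m>0$. If $f\ne0$, the orthogonal complement of the derived algebra is not abelian. For Einstein solvmanifolds this never happens, by Lauret's theorem \cite{La}.
\end{Ex}

\section{Homogeneous quasi-Einstein manifolds of unimodular Lie groups}

\begin{Th}
Let $M=G/H$ be a contractible homogeneous quasi-Einstein manifold of a unimodular Lie group $G$, with $X\ne0$. Suppose that $G$ is reductive, or that no simple ideal of its Levi factor is isomorphic to $\mathfrak{so}(2,n)$, $n\geq1$. Then $\lambda<0<m$, and up to scaling $M$ is isometric to a model space. Conversely, every model space is quasi-Einstein for every $m>0$.
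\end{Th}

By Proposition 2.2 it suffices to verify (K). We first do this for reductive groups, where factors $\mathfrak{so}(2,1)=\mathfrak{sl}(2,\R)$ are allowed. Step 2 below adapts the maximum principle which B\"ohm and Lafuente \cite{BL1} used for such factors in the Einstein case. The trace argument of Step 3 is of the kind used by Heber \cite{H}.

\begin{Ps}
If $\g$ is reductive, then {\rm(K)} holds.
\end{Ps}

\begin{proof}
By \eqref{ric}, $\Ric\ge0$ on the center of $\g$, while $\Ric<0$ on $\xi^\perp$. So the center is $\R\xi$. Thus $\g=\ml\oplus\R\xi$, $\bar\g\cong\ml$ and $\bar\m\cong\p\oplus\mt$.

Let $\ml_0$ be the sum of the simple ideals to which $\h$ projects trivially. By \eqref{iso}, each of them is isomorphic to $\mathfrak{sl}(2,\R)$. Let $\ml_1=\mk_1\oplus\p_1$ be the sum of the other simple ideals. Then $\p_1$ has no nonzero $\h$-fixed vector. Choosing $\mt$ compatibly with $\ml=\ml_0\oplus\ml_1$, we get an orthogonal decomposition
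$$\bar\m=\p_1\oplus\mc,\qquad\mc=\ml_0\oplus(\mt\cap\mk_1),$$
in which $\mc$ is the $\h$-fixed part. Note that $[\mc,\mc]\subset\ml_0$ and $[\mc,\p_1]\subset\p_1$.

\smallskip

{\em Step 1: $\eta$ vanishes on $\ml_0$, and $F(\mc,\cdot)=0$.} The form $\eta$ is $\h$-invariant, so it vanishes on $\p_1\subset\ml$, and $F(\mc,\p_1)=0$. Let $\eta_0$ be the composition of the projection $\g\to\ml_0$ with $\eta$. The $2$-form $\eta_0([\cdot,\cdot])$ vanishes when one argument is in $\p_1$, and it agrees with $F$ on $\mc$. By \eqref{M} it is orthogonal to $F$, so it is zero. Since $\ml_0$ is perfect, $\eta_0=0$, and both assertions follow.

\smallskip

{\em Step 2: $\ml_0=0$.} Suppose that $\s\cong\mathfrak{sl}(2,\R)$ is an ideal in $\ml_0$. Let $\pi:\bar\m\to\s$ be the projection along the other ideals, and give $\s$ the quotient inner product. A vector $z\perp\ker\pi$ lies in $\mc$, and \eqref{ric} gives
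$$\rb(z,z)\le\Ric_\s(\pi z,\pi z)-|S(\ad z|_{\ker\pi})|^2 .$$
Hence $\Ric_\s\ge-\frac12$, by \eqref{E}. Take a Milnor frame \cite{M} of $\s$, that is, an orthonormal basis with
$$[f_2,f_3]=af_1,\qquad[f_3,f_1]=bf_2,\qquad[f_1,f_2]=-cf_3,$$
where $0<a\le b$ and $c>0$. Then $\Ric_\s(f_1,f_1)=\frac12\big(a^2-(b+c)^2\big)$, and therefore
\begin{equation}\label{bc}
bc<\tfrac12 .
\end{equation}

Let $\cal C$ be the cone of nonzero nilpotent elements $y=\sum y_if_i$ of $\s$, given by $cy_1^2/a+cy_2^2/b=y_3^2$. For a function $\phi$ on $\cal C$, put
$${\cal D}\phi(y)=\sum_i\frac{d^2}{dt^2}\Big|_{t=0}\phi(e^{t\ad f_i}y).$$
Let $\phi(y)=\log|y|$, where the norm is that of $y\in\m$, not the quotient norm. The Killing field $Y$ on $M$ defined by $y$ has length $|{\rm Ad}(g^{-1})y|$ at $gH$, so it has no zeros. By Step 1 it is everywhere orthogonal to $\xi$. Since $\nabla Y$ is skew-symmetric, $|\nabla Y|^2\ge2|\nabla|Y||^2$, and Bochner's formula gives
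$$\Delta\log|Y|\ge-\Ric(Y,Y)/|Y|^2=\tfrac12 .$$
As $G$ is unimodular, $\Delta=\sum e_i^2$ at the base point. So this inequality says that ${\cal D}\phi\ge\frac12$ on $\cal C$.

For $\phi_0(y)=\log|y_3|$, a direct computation gives
$${\cal D}\phi_0=bc+ac-\frac{c^2(y_1^2+y_2^2)}{y_3^2}=bc\,\frac{cy_1^2}{ay_3^2}+ac\,\frac{cy_2^2}{by_3^2}\le bc .$$
The function $\phi-\phi_0$ is homogeneous of degree zero, so it attains a maximum on $\cal C$. At that point $\frac12\le{\cal D}\phi\le{\cal D}\phi_0\le bc$, contradicting \eqref{bc}.

\smallskip

{\em Step 3: the metric on $\p$ is $\mk$-invariant.} We now have $\p=\p_1\perp\mt$, and $\varphi$ preserves $\p$. Define $D_\theta$ and $\Omega_\theta$ as in the proof of Proposition 2.1, without assuming $D_\theta$ skew-symmetric. Let $K>0$ be the operator representing the Killing form on $\p$. By \eqref{ric}, equation \eqref{E} on $\p$ reads
\begin{equation}\label{onp}
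1=K+\varphi^t\varphi+\sum_\theta\Omega_\theta^t\Omega_\theta-\sum_\theta[D_\theta,D_\theta^t].
\end{equation}
Let $D$ be one of the $D_\theta$. It commutes with all of them. Since $\mt$ is central in $\mk$ and $\eta(\p)=0$, we have $D^t\Psi+\Psi D=0$ for $\Psi=K,\varphi,\Omega_\theta$. Consequently, for $\Psi=\varphi,\Omega_\theta$,
$$\tr\big(\Psi^t\Psi[D,D^t]\big)=-\tfrac12|D\Psi+\Psi D^t|^2,\qquad\tr\big([D_\theta,D_\theta^t][D,D^t]\big)=|[D_\theta,D^t]|^2 .$$
In an orthonormal eigenbasis of $K$, with eigenvalues $K_i$, we have $K_iD_{ij}=-K_jD_{ji}$. Hence
$$\tr\big(K[D,D^t]\big)=\sum_{i<j}D_{ij}^2(K_i-K_j)\big(1-K_i^2/K_j^2\big)\le0 .$$
Multiply \eqref{onp} by $[D,D^t]$ and take the trace. The left side gives zero and every term on the right is nonpositive, so they all vanish. Thus $D$ commutes with $K$, and is therefore skew-symmetric. Since $\mk=\h\oplus\mt$, this proves (K).
\end{proof}

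\begin{proof}[Proof of Theorem 4.1]
The signs of $\lambda$ and $m$ and the converse were established in Section 1. The reductive case follows from Propositions 4.1 and 2.2.

Suppose now that $\ml$ has no ideal $\mathfrak{so}(2,n)$, and let $\mk_i\oplus\p_i$ be a noncompact simple ideal. We claim that $\p_i$ is a nontrivial irreducible real module of $[\mk_i,\mk_i]$. This is clear if $\mk_i$ is semisimple. Otherwise the ideal is of Hermitian type, and $\p_i$ is an irreducible complex module of $[\mk_i,\mk_i]$. It is then reducible over $\R$ only if it has a real structure. The possible modules are:
\begin{itemize}
\item $\C^p\otimes\bar\C^q$ for $\mathfrak{su}(p,q)$;
\item $S^2\C^n$ for $\mathfrak{sp}(2n,\R)$, and $\Lambda^2\C^n$ for $\mathfrak{so}^*(2n)$;
\item $\C^n$ for $\mathfrak{so}(2,n)$;
\item the two exceptional modules $\C^{16}$ and $\C^{27}$.
\end{itemize}
A real structure exists only for $\mathfrak{so}(2,n)$, which includes $\mathfrak{su}(1,1)$, $\mathfrak{sp}(2,\R)$, $\mathfrak{sp}(4,\R)$, $\mathfrak{su}(2,2)$ and $\mathfrak{so}^*(8)$. This proves the claim.

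By \eqref{iso}, the $\p_i$ are nontrivial, irreducible and pairwise inequivalent $\h$-modules. So they are mutually orthogonal, and the metric on each is a multiple of the Killing form. Hence (K) holds, and Proposition 2.2 applies.
\end{proof}

For compact manifolds no invariance of $X$ need be assumed.

\begin{Co}
Let $M_0$ be a compact locally homogeneous Riemannian manifold satisfying $(*)$ with a smooth vector field $X\not\equiv0$.
\begin{itemize}
\item[\rm(a)] If $M_0=\Gamma\backslash S$, with $S$ simply connected and solvable and the metric left-invariant, then $S$ is, up to scaling, a modification of some $S(\ma,\rho,F_0)$.
\item[\rm(b)] Suppose that $M_0$ is aspherical, and that the connected isometry group of its universal cover is reductive or has no ideal $\mathfrak{so}(2,n)$ in its Levi factor. Then the universal cover is, up to scaling, a model space.
\end{itemize}
\end{Co}

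\begin{proof}
By Lemma 1.1, $X$ is Killing, so $X^\flat\otimes X^\flat=m(\Ric-\lambda g)$. The lift of $X$ is therefore invariant under the connected isometry group of the universal cover. This group is transitive, and it is unimodular because the full isometry group contains a cocompact lattice. Likewise $S$ is unimodular. Now apply Theorems 2.1 and 4.1.
\end{proof}

\begin{Rm}
The hypothesis on $G$ in Theorem 4.1 is used only to verify (K). We have not decided whether (K) can fail when $G$ is not reductive and its Levi factor has an ideal $\mathfrak{so}(2,n)$. This is the only contractible case left open for unimodular groups.
\end{Rm}

\end{document}
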